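\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{mydef}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{Z}_{\geq 0}}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pl}{Pl}
\DeclareMathOperator{\ini}{in}

\title[Degenerations of $Y$-shaped quiver flag varieties]{A short proof of the Gelfand--Cetlin degeneration for $Y$-shaped quiver flag varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Toric degenerations are a basic source of candidate mirrors for Fano varieties. Kalashnikov showed that the Pl\"ucker coordinates of a $Y$-shaped quiver flag variety form a SAGBI basis, and that the resulting limit is a Gorenstein toric variety, the moduli space of a ladder quiver. In this paper, we give a short proof of these results. We study initial monomials two matrix rows at a time, so that the only Pl\"ucker relation needed is the three-term relation of $\Gr(4,2)$. The initial monomials are then identified with flows on the ladder quiver, and a generator of the canonical module is written down on each affine chart.
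\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}
One way to look for a mirror of a Fano variety is to degenerate it, or a variety containing it, to a toric variety. The model is the Gelfand--Cetlin degeneration of a flag variety, constructed by Gonciulea--Lakshmibai \cite{GL} and described through ladder diagrams by Batyrev, Ciocan-Fontanine, Kim and van Straten \cite{BCKS}. Kalashnikov \cite{K} extended both constructions to the $Y$-shaped members of Craw's family of quiver flag varieties \cite{Craw}, and used the extension to propose mirrors for 99 Fano fourfolds. This paper gives a simpler proof of the degeneration theorem on which those proposals rest.

\subsection*{The degeneration theorem}
A $Y$-shaped quiver $Q$ with a dimension vector determines a quiver flag variety $M_Q$. The maximal minors of certain matrices $A_1,\dots,A_\rho$ generate a coordinate ring of $M_Q$, the quiver Pl\"ucker algebra. The same data determine a ladder quiver $L(Q)$ with a moduli space $X(Q)$. All definitions are recalled below. We prove the following two statements, which are Theorems 1.1 and 1.2 of \cite{K}. Neither assumes that $M_Q$ is Fano.

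\begin{thm}\label{thm:sagbi}
For any diagonal monomial order, the non-zero maximal minors of $A_1,\dots,A_\rho$ are a SAGBI basis of the quiver Pl\"ucker algebra.
\end{thm}

\begin{thm}\label{thm:main}
The variety $X(Q)$ is a normal Gorenstein toric variety. There is a flat projective family $\mathfrak X\to\CC$, with Gorenstein total space, whose fiber over $0$ is $X(Q)$ and whose other fibers are isomorphic to $M_Q$.
\end{thm}

\subsection*{Two rows at a time}
The proof of Theorem \ref{thm:sagbi} in \cite{K} follows the treatment of flag varieties in \cite[Chapter 14]{MS}. It encodes monomials as skew tableaux, orders the Pl\"ucker coordinates, constructs a shuffle relation for each incomparable pair, and determines the initial ideal of the ideal of relations. The toric half of the argument analyzes anti-cones, descends line bundles to $X(Q)$, embeds $X(Q)$ in a product of projective spaces, and compares two binomial ideals.

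We replace these steps as follows. As a function of two adjacent rows, an element of the Pl\"ucker algebra is a polynomial in $2\times2$ determinants. This forces the factors of its initial monomial in those two rows to pair off. The pairings for different rows need no compatibility: any choice of them links the factors into chains. After one exchange of minima and maxima for each chain that is too long, these chains are diagonal terms of minors. Chains are also paths in the ladder diagram, and this identifies the initial algebra directly with a coordinate ring of $X(Q)$.

From the literature we use only the description of $M_Q$ as a tower of Grassmann bundles and two textbook facts on Gorenstein rings, stated in \S\ref{sec:gorenstein}. No result of \cite{K} is used, and the theorems are not assumed for Grassmannians or flag varieties.

\subsection*{Earlier work}
The statements, the matrices, the ladder quiver and the labelling of its edges are due to Kalashnikov \cite{K}. SAGBI bases for closely related algebras were found by Taylor \cite{Taylor} through a straightening algorithm. Straightening of $2\times2$ determinants is classical, and Richman \cite{Richman} used initial monomials to study vector invariants. The idea of constraining an initial monomial by viewing a polynomial in more than one Grassmannian coordinate ring appears, for Kronecker moduli, in \cite[\S4]{Kronecker}. The exchange of minima and maxima is a form of the Hibi relation \cite{Hibi}. For Gelfand--Cetlin polytopes as flow polytopes, see \cite{LMS}; for the relation between the constant flow and the canonical class, see \cite{Hille,AvS}.

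\subsection*{Plan of the paper}
In \S\ref{sec:definitions}, we set up the quiver Pl\"ucker algebra. In \S\ref{sec:SAGBI}, we prove Theorem \ref{thm:sagbi} and construct the family. In \S\ref{sec:ladder}, we identify its special fiber and prove Theorem \ref{thm:main}.

\section{Quiver flag varieties and their coordinates}\label{sec:definitions}
\subsection{$Y$-shaped quivers}
The quiver $Q$ has vertices $0,1,\dots,\rho$, with dimensions $r_0=1$ and $r_i\geq1$. There are $n_{0i}\geq0$ arrows from $0$ to $i$. The remaining arrows form two directed paths, the \emph{legs}, which start at $1$ and may have length zero. Their vertex sets $S_1,S_2$ satisfy $S_1\cup S_2=\{1,\dots,\rho\}$ and $S_1\cap S_2=\{1\}$. For $i>1$, let $i^-$ be the vertex before $i$ on its leg. Anything indexed by $1^-$ is zero or empty. Put
\[s_i=r_{i^-}+n_{0i},\qquad \tilde s_i=\tilde s_{i^-}+n_{0i},\qquad k_i=\tilde s_i-r_i.\]
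By \cite[Theorem 3.3]{Craw}, $M_Q$ is a tower of Grassmann bundles with one step for each $i\geq1$. That step parametrizes the rank $r_i$ quotients $W_i$ of the rank $s_i$ bundle $W_{i^-}\oplus\mathcal O^{\oplus n_{0i}}$. We assume that $s_i>r_i$, or equivalently $k_i>k_{i^-}$.

\begin{rem}
As in \cite{K}, these conventions lose no generality. If $s_i=r_i$, step $i$ of the tower is trivial, and we may delete $i$ after replacing each two-arrow path through it by an arrow. The definition in \cite{K} also allows vertices $j>1$ that cannot be reached from $1$. In that case $M_Q$ is a product of varieties of the kind above, and one works factor by factor.
\end{rem}

\subsection{The quiver Pl\"ucker algebra}
Give each vertex an interval of rows and an interval of columns in $\ZZ$:
\begin{align*}
R_i&=\{1,\dots,k_i\}, & C_i&=\{1,\dots,\tilde s_i\} &&(i\in S_1),\\
R_i&=\{k_1-k_i+1,\dots,k_1\}, & C_i&=\{\tilde s_1-\tilde s_i+1,\dots,\tilde s_1\} &&(i\in S_2).
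\end{align*}
Row $a$ \emph{belongs to} $i$ if $a\in R_i\setminus R_{i^-}$. In that case let $x_{ab}$ be an indeterminate for $b\in C_i$, and zero for all other $b$. This defines a matrix $A=(x_{ab})$ with rows $\bigcup R_i$ and columns $\bigcup C_i$. Let $A_i$ be the submatrix with rows $R_i$ and columns $C_i$. It contains every non-zero entry of $A$ in the rows $R_i$. These are the matrices of \cite{K}, with the order of the rows and the order of the columns both reversed.

The map $(a,b)\mapsto(k_1+1-a,\ \tilde s_1+1-b)$ exchanges the roles of the two legs. We call it the \emph{half-turn}.

\begin{eg}\label{eg:main}
Take $S_1=\{1,2\}$, $S_2=\{1,3\}$, $(n_{01},n_{02},n_{03})=(4,2,1)$ and $(r_1,r_2,r_3)=(2,3,1)$. Then $A$ has rows $-1,\dots,3$, columns $0,\dots,6$, and shape
\[\begin{bmatrix}
*&*&*&*&*&0&0\\
{*}&*&*&*&*&0&0\\
0&*&*&*&*&0&0\\
0&*&*&*&*&0&0\\
0&*&*&*&*&*&*
\end{bmatrix}.\]
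Here $A_3$ is the upper left $4\times5$ block, $A_2$ is the lower right $3\times6$ block, and $A_1$ is their overlap.
\end{eg}

\begin{mydef}
The \emph{quiver Pl\"ucker algebra} $\Pl\subset\CC[x]$ is generated by the maximal minors of $A_1,\dots,A_\rho$.
\end{mydef}

We say that a monomial has \emph{degree} $c\in\ZZ^\rho$ if, for every $a$, it has
\[d_a=\sum_{i\,:\,a\in R_i}c_i\]
factors from row $a$, counted with multiplicity. Since $k_i>k_{i^-}$, the numbers $d_a$ determine $c$. The maximal minors of $A_i$ have degree $\epsilon_i$, the $i$th basis vector. Thus $\Pl=\bigoplus_{c\in\NN^\rho}\Pl_c$. For any ring $T$ graded by $\NN^\rho$, we write $\Proj T$ for $\Proj\bigoplus_{n\geq0}T_{(n,\dots,n)}$.

\begin{prop}\label{prop:coords}
$M_Q\cong\Proj\Pl$.
\end{prop}
\begin{proof}
Suppose inductively that $W_{i^-}=\CC^{C_{i^-}}/V_{i^-}$ for a subbundle $V_{i^-}$ of the trivial bundle. Then $W_{i^-}\oplus\mathcal O^{\oplus n_{0i}}=\CC^{C_i}/V_{i^-}$, and its rank $r_i$ quotients are the $\CC^{C_i}/V_i$ with $V_i\supset V_{i^-}$ of rank $k_i$. So $M_Q$ is the closed subvariety
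\[\{(V_i): V_{i^-}\subset V_i\subset\CC^{C_i},\ \dim V_i=k_i\}\]
of a product of Grassmannians. By extending bases along each leg, we see that its points are exactly the tuples of row spaces of the $A_i$, as $x$ ranges over the dense open set where all the $A_i$ have full rank. A multi-homogeneous polynomial in the Pl\"ucker coordinates therefore vanishes on $M_Q$ if and only if it is a relation among the minors. Hence $\Pl$ is the multi-homogeneous coordinate ring of $M_Q$, and the Segre embedding gives the claim.
\end{proof}

\section{The SAGBI basis degeneration}\label{sec:SAGBI}
\subsection{Diagonal terms and chains}
The non-zero entries in row $a$ of $A$ occupy an interval, both ends of which weakly increase with $a$. So for $a<a'$ and $b<b'$,
\begin{equation}\label{eq:stair}
x_{ab'}x_{a'b}\neq0\quad\Longrightarrow\quad x_{ab}x_{a'b'}\neq0.
\end{equation}
A monomial order is \emph{diagonal} if $x_{ab}x_{a'b'}>x_{ab'}x_{a'b}$ in this situation. The row-by-row lexicographic order of \cite{K} is an example, and the half-turn takes diagonal orders to diagonal orders. Fix such an order. Write $\ini(F)$ for the largest monomial of $F\neq0$, and $\ini(\Pl)$ for the span of these monomials for $F\in\Pl$. A subset of $\Pl$ is a \emph{SAGBI basis} if its initial monomials generate the algebra $\ini(\Pl)$.

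The non-zero terms in the expansion of a minor of $A$ are distinct monomials, up to sign. By \eqref{eq:stair}, undoing an inversion in one of them gives a larger one. So a minor is non-zero exactly when its diagonal term is non-zero, and that term is then its initial monomial.

\begin{mydef}
A \emph{chain} on an interval of rows $I$ is a non-zero monomial $\prod_{a\in I}x_{a,b_a}$ in which $b_a$ strictly increases with $a$. It is \emph{full} if $I=R_i\cup R_j$ for some $i\in S_1$ and $j\in S_2$. It then has degree $\epsilon_i+\epsilon_j-\epsilon_1$.
\end{mydef}

The chains on $R_i$ are full, and they are exactly the initial monomials of the non-zero maximal minors of $A_i$.

\begin{lem}\label{lem:exchange}
If a product of full chains has degree $c\in\NN^\rho$, then it can be rewritten as a product of chains on $R_1,\dots,R_\rho$, with $c_i$ of them on $R_i$.
\end{lem}
\begin{proof}
Call a chain on $R_i\cup R_j$ \emph{long} if $i\in S_1\setminus\{1\}$ and $j\in S_2\setminus\{1\}$. Suppose that a long chain occurs, with columns $b_a$. It contributes $-1$ to $c_1\geq0$, so a chain on $R_1$ also occurs, say with columns $b'_a$. Replace the two by the chains on $R_i$ and on $R_j$ whose columns are, respectively,
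\[\begin{cases}\min(b_a,b'_a)&a\in R_1,\\ b_a&a>k_1,\end{cases}
\qquad\text{and}\qquad
\begin{cases}b_a&a<1,\\ \max(b_a,b'_a)&a\in R_1.\end{cases}\]
Both sequences strictly increase, and the product is unchanged. Repeat until no long chain is left. The number of chains on each $R_i$ is then determined by the degree.
\end{proof}

\subsection{Two adjacent rows}
\begin{lem}\label{lem:tworows}
Let $0\neq F\in\Pl_c$, and let $a,a+1$ be rows of $A$. Among the factors of $\ini(F)$ there are $\min(d_a,d_{a+1})$ disjoint pairs $x_{ab},\,x_{a+1,b'}$ with $b<b'$.
\end{lem}
\begin{proof}
By the half-turn we may assume that $a\geq1$. Then every $R_i$ that contains $a+1$ also contains $a$. Write $u_b=x_{ab}$ and $v_b=x_{a+1,b}$, and adjoin a last column $N$ with $u_N=0$ and $v_N=1$. For $b<b'$, define the \emph{bracket}
\[[b\,b']=u_bv_{b'}-u_{b'}v_b.\]
In particular $[b\,N]=u_b$. A non-zero bracket has initial monomial $u_bv_{b'}$.

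Let $P$ be the polynomial ring in the variables of the other rows. If $a\notin R_i$, the maximal minors of $A_i$ lie in $P$. If $a\in R_i$, they are $P$-linear combinations of brackets, by Laplace expansion along row $a$ or along both rows. So $F$ is a $P$-linear combination of products of $d_a$ brackets.

For columns $p<q<r<s$, the three-term relation
\[[p\,s][q\,r]=[p\,r][q\,s]-[p\,q][r\,s]\]
rewrites a nested pair of brackets. Both products on the right have a smaller value of $\sum(b'-b)^2$, summed over their brackets $[b\,b']$, so rewriting terminates. Listing the brackets of each product lexicographically, we obtain $F=\sum g_GG$, where $0\neq g_G\in P$ and the $G$ are distinct non-zero products
\[G=\prod_{l=1}^{d_a}[b_l\,b'_l],\qquad b_1\leq b_2\leq\cdots,\qquad b'_1\leq b'_2\leq\cdots.\]
The monomial $\ini(G)=\prod u_{b_l}v_{b'_l}$ determines both sequences, since the $b'_l$ that it does not display equal $N$. The monomials $\ini(g_G)\ini(G)$ are therefore distinct, and the largest of them is $\ini(F)$. Its factors $u_{b_l},v_{b'_l}$ with $b'_l\neq N$ form $d_{a+1}$ pairs of the required kind.
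\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sagbi}]
Different graded pieces of $\Pl$ share no monomials, so it suffices to consider $0\neq F\in\Pl_c$. Choose pairs as in Lemma \ref{lem:tworows} for every $a$. Each factor of $\ini(F)$ is paired with at most one factor in the row before and at most one in the row after, so the pairs link the factors into chains.

A chain can end in row $a$ only if $d_a>d_{a+1}$, and then $a$ is the last row of some $R_i$, $i\in S_1$. Likewise, a chain can begin only in the first row of some $R_j$, $j\in S_2$. So all the chains are full. By Lemma \ref{lem:exchange}, $\ini(F)$ is a product of initial monomials of maximal minors of the $A_i$.
\end{proof}

\subsection{The flat family}
The passage from a SAGBI basis to a degeneration is standard. In our case it can be made explicit.

\begin{cor}\label{cor:family}
There is a flat projective family $\mathfrak X\to\CC$ with fiber $\Proj\ini(\Pl)$ over $0$ and fiber $M_Q$ over every other point.
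\end{cor}
\begin{proof}
Give $x_{ab}$ the weight $ab$. Undoing an inversion increases the weight, so the diagonal term of a non-zero maximal minor $\Delta$ of $A_i$ is its unique term of greatest weight, say $m$. Put
\[\tilde\Delta=t^m\Delta(t^{-ab}x_{ab})\in\ini(\Delta)+t\,\CC[t,x],\]
and let $\mathcal R\subset\CC[t,x]$ be the graded $\CC[t]$-algebra generated by all the $\tilde\Delta$. Rescaling the variables gives $\mathcal R[t^{-1}]\cong\Pl\otimes\,\CC[t^{\pm1}]$. Each $\mathcal R_c$ is finitely generated and torsion-free over $\CC[t]$, hence free of rank $\dim\Pl_c=\dim\ini(\Pl)_c$. Setting $t=0$ gives a map $\mathcal R_c/t\mathcal R_c\to\ini(\Pl)_c$. It is onto by Theorem \ref{thm:sagbi}, so it is an isomorphism. Take $\mathfrak X=\Proj\mathcal R$ and apply Proposition \ref{prop:coords}.
\end{proof}

\section{Ladder diagrams and the special fiber}\label{sec:ladder}
\subsection{The ladder quiver}
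To each vertex $i$ attach a \emph{block} $B_i\subset\RR^2$ and two points $\alpha_i,\beta_i$. For $i\in S_1$, put
\[B_i=[k_{i^-},k_i]\times[0,r_i],\qquad\alpha_i=(0,0),\qquad\beta_i=(k_i,r_i).\]
For $i\in S_2$, put
\[B_i=[k_1-k_i,k_1-k_{i^-}]\times[r_1-r_i,r_1],\quad\alpha_i=(k_1-k_i,r_1-r_i),\quad\beta_i=(k_1,r_1).\]
The blocks stand side by side. Those of $S_1$ share a floor and those of $S_2$ share a ceiling. Their union is the \emph{ladder diagram}. It is tiled by unit \emph{boxes}, whose sides we call \emph{edges} and direct to the right or upwards. The half-turn acts on the plane by $(a,y)\mapsto(k_1-a,r_1-y)$ and reverses all edges. We call the $\rho+1$ distinct points among the $\alpha_i$ and $\beta_i$ \emph{terminals}.

\begin{mydef}
The vertices of the \emph{ladder quiver} $L(Q)$ are the terminals and the lattice points that meet four edges (the interior points and the concave corners). Its arrows are the directed paths from one vertex to another that pass through no further vertex.
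\end{mydef}

This is the quiver drawn in \cite[\S4]{K}, where $\alpha_1,\beta_1$ are called $O_1,O_2$ and the other terminals are external vertices.

A \emph{flow} $f$ assigns an integer $f_\eta$ to each arrow $\eta$. We regard a path between vertices as a flow with values $0$ and $1$. An arrow from $p$ to $q$ has \emph{weight} $e_q-e_p$ in the free abelian group on the vertices, and the weight $\partial f$ of a flow is defined by linearity. Put
\[D_i=e_{\beta_i}-e_{\alpha_i},\qquad D(c)=\sum c_iD_i.\]
The pairs $\{\alpha_i,\beta_i\}$ form a tree on the terminals. Hence the $D_i$ are a $\ZZ$-basis for the vectors that are supported on the terminals and have coordinate sum zero.

Take a variable $z_\eta$ for each arrow. For $c\in\NN^\rho$, let $T_c$ be the span of the monomials $z^f$ with $f\geq0$ and $\partial f=D(c)$, and let $T=\bigoplus T_c$. The variety $X(Q)$ is the GIT quotient of the representations of $L(Q)$ of dimension $(1,\dots,1)$ at the stability condition $w_Q=\sum D_i$. That is,
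\[X(Q)=\Proj T.\]

Label the horizontal edge from $(a-1,y)$ to $(a,y)$ by $x_{a,a+y}$. This labelling is compatible with the half-turn. The labels in $B_l$ have rows belonging to $l$ and columns in $C_l$, so all labels are non-zero, and they are distinct variables. Let $\mu:\CC[z]\to\CC[x]$ be the ring map sending $z_\eta$ to the product of the labels along $\eta$.

\begin{eg}
Below is the ladder diagram of Example \ref{eg:main}, with the vertices of $L(Q)$ marked. The thick path has monomial $x_{-1,0}x_{01}x_{12}x_{24}x_{35}$, a chain on $R_2\cup R_3$.
\[\begin{tikzpicture}[scale=0.7]
\draw (0,0) grid (2,2);
\draw (0,0) rectangle (2,2);
\foreach \y in {0,1,2} \draw (2,\y) rectangle (3,\y+1);
\draw (-2,1) rectangle (-1,2);
\draw (-1,1) rectangle (0,2);
\draw[line width=0.8mm] (-2,1)--(1,1)--(1,2)--(3,2)--(3,3);
\foreach \x/\y in {0/0,0/1,1/1,2/1,2/2,3/3,-2/1} \fill (\x,\y) circle (4pt);
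\node[below left] at (0,0) {$\alpha_1$};
\node[below left] at (-2,1) {$\alpha_3$};
\node[above left] at (2,2) {$\beta_1$};
\node[above right] at (3,3) {$\beta_2$};
\end{tikzpicture}\]
\end{eg}

\begin{lem}\label{lem:paths}
Let $i\in S_1$ and $j\in S_2$. The monomials $\mu(z^\pi)$ of the paths $\pi$ from $\alpha_j$ to $\beta_i$ are exactly the chains on $R_i\cup R_j$.
\end{lem}
\begin{proof}
The columns $b_a$ strictly increase if and only if the heights $y_a=b_a-a$ weakly increase. So a path gives a chain. Conversely, take a chain on $R_i\cup R_j$. If one of its rows $a$ belongs to $l\in S_1$, then $1\leq a\leq k_l$. The factors in rows $1$ and $k_l$ are non-zero, so
\[0\leq y_1\leq y_a\leq y_{k_l}\leq\tilde s_l-k_l=r_l.\]
Thus $x_{a,b_a}$ labels an edge of $B_l$. By the half-turn, the same holds for $l\in S_2$. Every vertical slice of the diagram is connected, so vertical edges complete these horizontal edges to a path from the lower left corner $\alpha_j$ of $B_j$ to the upper right corner $\beta_i$ of $B_i$.
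\end{proof}

Different arrows can overlap along the boundary of the diagram. The next lemma controls this.

\begin{lem}\label{lem:arrows}
Every arrow contains an edge that lies on no other arrow. Every vertex other than a terminal has two outgoing and two incoming arrows.
\end{lem}
\begin{proof}
Call a lattice point a \emph{merge} if two edges enter it. We claim that if an edge runs from a merge $p$ to a non-merge $q$, then $p$ is a terminal. Indeed, the box southwest of $q$ is missing from the diagram. Since every edge borders a box, the boxes northeast and southwest of $p$ are both present. If the edge is horizontal, the floor of the diagram therefore steps up at $p$, which happens only at some $\alpha_j$. If it is vertical, the ceiling steps up at $p$, which happens only at some $\beta_i$.

Now let $p_0,\dots,p_m$ be the lattice points along an arrow. Let $l\geq1$ be least such that $p_l$ is a merge or $l=m$. Each of $p_1,\dots,p_{l-1}$ has only one incoming edge. By the claim $p_l,\dots,p_{m-1}$ are all merges, and as they are not vertices, each has only one outgoing edge. So the edge $p_{l-1}p_l$ determines the arrow.

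If $p_0$ is not a terminal, it is a merge, and the claim gives $l=1$. So each of the two edges leaving $p_0$ begins at most one arrow. Each does begin an arrow, since a point with no outgoing edge is one of the $\beta_i$. The half-turn gives the statement for incoming arrows.
\end{proof}

\begin{prop}\label{prop:iso}
The map $\mu$ restricts to an isomorphism of graded algebras $T\to\ini(\Pl)$. For $c\in\NN^\rho$, every flow $f\geq0$ of weight $D(c)$ is a sum of paths, consisting of $c_i$ paths from $\alpha_i$ to $\beta_i$ for each $i$.
\end{prop}
\begin{proof}
Let $f$ be such a flow. At each vertex, join as many incoming units of $f$ as possible to outgoing units. As $L(Q)$ is acyclic, this writes $f$ as a sum of paths that start where $D(c)$ is negative and end where it is positive. Each runs from some $\alpha_j$, $j\in S_2$, to some $\beta_i$, $i\in S_1$, and has weight $D(\epsilon_i+\epsilon_j-\epsilon_1)$. By Lemma \ref{lem:paths} and the independence of the $D_i$, the monomial $\mu(z^f)$ is a product of full chains and has degree $c$. By Lemma \ref{lem:exchange}, it lies in $\ini(\Pl)_c$.

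Conversely, by Theorem \ref{thm:sagbi} and Lemma \ref{lem:paths}, every monomial of $\ini(\Pl)_c$ is $\mu(z^{f'})$ for a sum of paths $f'$ as in the statement. Both assertions now follow if $\mu(z^f)=\mu(z^{f'})$ implies $f=f'$.

Give each edge the sum of the values of $f-f'$ on the arrows containing it. Since $\partial(f-f')=0$, inflow equals outflow at every lattice point. The horizontal edges have value zero, because their labels are distinct variables. Working up each vertical line from the bottom, we see that the vertical edges have value zero too. By Lemma \ref{lem:arrows}, $f=f'$.
\end{proof}

\subsection{The Gorenstein property}\label{sec:gorenstein}
We use two standard facts.
\begin{enumerate}
\item[(a)] Let $M$ be a lattice and $\sigma\subset M_\RR$ a full-dimensional rational polyhedral cone. Then $\CC[\sigma\cap M]$ is normal and Cohen--Macaulay, and its canonical module is the ideal spanned by the lattice points in the interior of $\sigma$ (Hochster, Danilov, Stanley; see \cite[\S\S1.3, 8.2, 9.2]{CLS}). In particular, the ring is Gorenstein if this ideal is principal.
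\item[(b)] A flat family of finite type with Gorenstein base and Gorenstein fibers has Gorenstein total space \cite[Theorem 23.4]{Matsumura}.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition \ref{prop:iso}, the family of Corollary \ref{cor:family} has special fiber $X(Q)$. By (b), it remains to show that $X(Q)$ is a normal Gorenstein toric variety.

By the same proposition, $\bigoplus_nT_{(n,\dots,n)}$ is generated by the monomials $z^\pi$, where $\pi=\pi_1+\dots+\pi_\rho$ and $\pi_i$ is a path from $\alpha_i$ to $\beta_i$. So the charts $\{z^\pi\neq0\}$ cover $X(Q)$. The coordinate ring of such a chart is spanned by the $z^{f-n\pi}$ with $n\geq0$, $f\geq0$ and $\partial f=nw_Q$. It is therefore $\CC[\sigma\cap M]$, where $M=\ker\partial$ and
\[\sigma=\{g\in M_\RR:\ g_\eta\geq0\text{ for every arrow $\eta$ lying on none of the }\pi_i\}.\]

Let $\mathbf 1$ be the flow with value $1$ on every arrow. By Lemma \ref{lem:arrows}, its weight is supported on the terminals. So $\partial\mathbf 1=\sum\kappa_iD_i$ for some integers $\kappa_i$, and
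\[\gamma=\mathbf 1-\sum\kappa_i\pi_i\]
lies in $M$. Each linear form $g\mapsto g_\eta$ defining $\sigma$ takes the value $1$ at $\gamma$. Hence $\sigma$ is full-dimensional, and a lattice point is interior exactly when all these forms are at least $1$ on it. The interior lattice points are thus $\gamma+(\sigma\cap M)$. By (a), each chart is a normal toric variety with the same torus $\Spec\CC[M]$, and it is Gorenstein, with canonical module generated by $z^\gamma$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AvS} K.~Altmann and D.~van Straten, \emph{Smoothing of quiver varieties}, arXiv:math/0607285.
\bibitem{BCKS} V.~Batyrev, I.~Ciocan-Fontanine, B.~Kim, and D.~van Straten, \emph{Mirror symmetry and toric degenerations of partial flag manifolds}, Acta Math. \textbf{184} (2000), 1--39.
\bibitem{CLS} D.~Cox, J.~Little, and H.~Schenck, \emph{Toric varieties}, Graduate Studies in Mathematics, vol.~124, American Mathematical Society, 2011.
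\bibitem{Craw} A.~Craw, \emph{Quiver flag varieties and multigraded linear series}, Duke Math. J. \textbf{156} (2011), 469--500.
\bibitem{GL} N.~Gonciulea and V.~Lakshmibai, \emph{Degenerations of flag and Schubert varieties to toric varieties}, Transform. Groups \textbf{1} (1996), 215--248.
\bibitem{Hibi} T.~Hibi, \emph{Distributive lattices, affine semigroup rings and algebras with straightening laws}, Adv. Stud. Pure Math. \textbf{11} (1987), 93--109.
\bibitem{Hille} L.~Hille, \emph{Quivers, cones and polytopes}, Linear Algebra Appl. \textbf{365} (2003), 215--237.
\bibitem{K} E.~Kalashnikov, \emph{Laurent polynomial mirrors for quiver flag zero loci}, arXiv:1912.10385.
\bibitem{Kronecker} E.~Kalashnikov, \emph{A toric degeneration of Kronecker moduli spaces}, arXiv:2410.19961.
\bibitem{LMS} R.~I.~Liu, K.~M\'esz\'aros, and A.~St.~Dizier, \emph{Gelfand--Tsetlin polytopes: a story of flow and order polytopes}, arXiv:1903.08275.
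\bibitem{Matsumura} H.~Matsumura, \emph{Commutative ring theory}, Cambridge University Press, 1986.
\bibitem{MS} E.~Miller and B.~Sturmfels, \emph{Combinatorial commutative algebra}, Graduate Texts in Mathematics, vol.~227, Springer, 2005.
\bibitem{Richman} D.~Richman, \emph{The fundamental theorems of vector invariants}, Adv. Math. \textbf{73} (1989), 43--78.
\bibitem{Taylor} B.~D.~Taylor, \emph{A straightening algorithm for row-convex tableaux}, arXiv:math/9908130.
\end{thebibliography}
\end{document}
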